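\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\eps{\epsilon}
\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}
\def\A{\mathcal{A}}
\def\Ri{\mathcal{R}}
\def\PP{\mathcal{P}}
\def\e{\mathfrak{e}}
\def\wt{\widetilde}
\def\wh{\widehat}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[The Euler--Maxwell system for electrons in 2D]{The Euler--Maxwell system for electrons in 2D: logarithmically localized data and vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-fluid Euler--Maxwell system describes a compressible gas of electrons coupled to its electromagnetic field. In two dimensions, Deng, Ionescu and Pausader constructed global solutions from small irrotational data with polynomial localization and very high angular regularity. We prove global existence and scattering assuming only a logarithmic weight and slightly more than half an angular derivative. We also allow a generalized vorticity of size $\delta$, and show that the solution then exists for a time $\gtrsim1/\delta$.

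The proof rests on a trilinear estimate which loses only logarithms on the whole resonant set, and which requires no spatial decay.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The electrons of a hot plasma can be treated as a compressible fluid moving through a fixed background of ions. The coupling with the field makes small disturbances dispersive, and this can prevent shocks. Guo \cite{Guo} proved this for irrotational solutions of the Euler--Poisson system in 3D. The one-fluid Euler--Maxwell system in 3D was treated by Germain--Masmoudi \cite{GM} and Ionescu--Pausader \cite{IP2}, and the two-fluid system by Guo--Ionescu--Pausader \cite{GIP}.

In 2D linear waves decay only like $1/t$. For the Euler--Poisson system, which has no quadratic time resonances, global solutions were found in \cite{IP1,LW}. The localization of the data was later relaxed by Zheng \cite{Zheng}; see also Hou--Yin \cite{HY}. The Euler--Maxwell system has two speeds, a hypersurface of time resonances, and space-time resonances. Its global regularity for small irrotational data is the theorem of Deng--Ionescu--Pausader \cite{DIP}, which to our knowledge is still the best result on this problem. Zhu \cite{Zhu} extended their method to semilinear multispeed systems, with the same type of norms.

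Lifespans inversely proportional to the vorticity were obtained for Euler--Maxwell systems in 3D by Ionescu--Lie \cite{IL} and Sun \cite{Sun}, where the irrotational waves have integrable decay. For a 2D Chaplygin gas see \cite{HY2}. We know of no such result for the 2D Euler--Maxwell system.

\subsection{The system and the main theorem}

Let $X^\perp=(-X_2,X_1)$ and $\curl X=\nabla^\perp\cdot X$. In the normalization of \cite{DIP}, the perturbation $W=(\rho,u,E,b)$ of the density, velocity, electric field and magnetic field solves
\begin{equation}\label{EM}
\begin{cases}
\partial_t\rho+\dv((1+\rho)u)=0,\\
\partial_tu+u\cdot\nabla u+h'(\rho)\nabla\rho=-E+bu^\perp,\\
\partial_tE+\nabla^\perp b=(1+\rho)u,\\
\partial_tb+\curl E=0,\qquad \dv E+\rho=0,
\end{cases}
\end{equation}
on $\R^2$. Here $h$ is smooth near $0$, $h(0)=0$, and $d:=h'(0)\in(0,1)$. The last equation is a constraint propagated by the flow. The generalized vorticity satisfies
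\begin{equation}\label{Yeq}
Y:=\curl u-b,\qquad \partial_tY+\dv(Yu)=0.
\end{equation}

Let $O_\theta$ be the rotation by the angle $\theta$. We write $f^\theta=f\circ O_\theta$ for scalars and $X^\theta=O_\theta^{-1}X\circ O_\theta$ for vector fields, and measure angular regularity by
\[
|f|_\beta:=\sup_{0<|\theta|\le\pi}|\theta|^{-\beta}\|f^\theta-f\|_{L^2}.
\]

\begin{theorem}\label{main}
Let $\beta\in(1/2,1]$ and let $N\ge100/(2\beta-1)$ be an integer. There are $\overline\eps,c>0$ with the following property. Assume that $\dv E_{in}+\rho_{in}=0$,
\begin{equation}\label{data}
\|W_{in}\|_{H^N}+|W_{in}|_\beta+\big\|\log^N(2+|x|)\,W_{in}\big\|_{L^2}=\eps_0\le\overline\eps,
\end{equation}
and $\delta:=\|Y_{in}\|_{H^{N-1}}+|Y_{in}|_\beta<\infty$.

(i) The system \eqref{EM} has a unique solution $W\in C([0,c/\delta);H^N)$ with $W(0)=W_{in}$, and $\|W(t)\|_{H^N}+|W(t)|_\beta\lesssim\eps_0$ on this interval.

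(ii) If $\delta=0$ the solution is global, $\|W\|_{L^2([0,\infty);C^{30})}\lesssim\eps_0$, and there is a solution $W_+$ of the linearized system such that
\begin{equation}\label{scat}
\|W(t)-W_+(t)\|_{L^2}\lesssim\eps_0^2\,(\log(2+t))^{1-N},\qquad t\ge0.
\end{equation}
\end{theorem}

Theorem 1.1 of \cite{DIP} assumes $\delta=0$ and smallness in $H^{N_0}\cap H^{N_1}_\Omega\cap Z$. The numbers $N_0$ and $N_1$ of ordinary and angular derivatives are very large (the unoptimized values given there exceed $10^{13}$), and the $Z$ norm carries a weight close to $|x|$ away from two circles of frequencies. That norm controls $\|\langle x\rangle^{1/4}W_{in}\|_{L^2}$, so these data satisfy \eqref{data} with $\beta=1$ and $N=100$.

We do not claim the pointwise rate $t^{-0.999}$ of \cite{DIP} in our larger class. No power rate holds there even for the linear flow, as is seen from data of the form $\sum_jj^{-N-2}e^{i2^j\langle\nabla\rangle}\phi$ with $\wh\phi$ radial, smooth, and supported in an annulus.

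Since $\beta$ can be close to $1/2$, the angular hypothesis can be replaced by a weight.

\begin{corollary}\label{cor}
Let $\alpha>1/2$. For suitable $\beta$ and large $N$, Theorem \ref{main} holds with
\[
\eps_0=\|W_{in}\|_{H^N}+\|\langle x\rangle^\alpha W_{in}\|_{L^2},\qquad \delta=\|Y_{in}\|_{H^{N-1}}+\|\langle x\rangle^\alpha Y_{in}\|_{L^2}.
\]
\end{corollary}

The power of the logarithm in \eqref{data} is not optimized, but some localization is needed for a quadratic bound. Let $W_{lin}$ be the linear solution with the same data as $W$. By \eqref{scat}, $\|W-W_{lin}\|_{L^\infty_tL^2}\lesssim\eps_0^2$ when $\delta=0$.

\begin{proposition}\label{sharp}
There is no constant $C$ such that, for every rotation invariant Schwartz datum $W_{in}$ with $\dv E_{in}+\rho_{in}=Y_{in}=0$, the solutions with data $\eps W_{in}$ satisfy $\|W-W_{lin}\|_{L^\infty_tL^2}\le C\eps^2\|W_{in}\|_{H^N}^2$ for all sufficiently small $\eps$.
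\end{proposition}

This does not exclude global existence without any weight, which we leave open.

\subsection{Difficulties and main ingredients}

Under \eqref{data} the solution has no useful pointwise decay, and the resonances rule out a global normal form. We replace the $Z$ norm analysis of \cite{DIP} by two observations.

The first is that three Klein--Gordon waves of finite energy interact only logarithmically in time, provided one of them has more than half an angular derivative (Lemma \ref{tri}). After averaging over rotations, the only singularity of the interaction is the inverse area of the triangle of frequencies. An algebraic identity shows that the square of this area vanishes simply on the resonant set, even at the space-time resonances (Lemma \ref{trans}).

The second is that a logarithmic rate of scattering propagates itself. At time $2^m$ the profile of the solution differs from its value at time $2^{\kappa m}$, $\kappa\ll1$, by a large negative power of $m$. By finite speed of propagation the earlier profile is well localized, up to a similar error. The errors absorb the logarithmic losses. For the localized part we gain a power of time from the $L^2$ bound on oscillatory integrals of \cite{DIP}, quoted as Lemma \ref{DIPlem}. This is the only result of that paper that we use.

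\subsubsection{Energy estimates} As in \cite{DIP}, the top order cubic terms are either nonresonant or gain a derivative. The nonresonant ones are removed by normal forms \cite{Sh}, in the form of a modified energy \cite{HITW}. The resulting quartic terms are controlled by an $L^2_tL^\infty_x$ Strichartz estimate with a logarithmic loss, as in \cite{Zheng}. Angular regularity comes from comparing the solution with its rotations. For the vorticity we use the classical idea of averaging: the oscillating part of the velocity is a time derivative up to quadratic errors.

\subsubsection{Dispersive analysis} We measure profiles by their quadratic variation in time; see \cite{HHK} for these spaces. They were used by Schottdorf \cite{Sch} for nonresonant semilinear Klein--Gordon systems without decay. Radial symmetry or angular regularity has replaced decay for resonant semilinear systems in 3D, in work of Guo--Nakanishi \cite{GN} and Candy--Herr \cite{CH}. Our convolution estimate is related to the one for transversal surfaces in \cite{BHT}, but here transversality fails at collinear frequencies.

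\subsection{Organization} Section \ref{spaces} reduces the theorem to a bootstrap proposition, and section \ref{lemmas} contains the main lemmas. Sections \ref{vort} and \ref{energy} prove the energy estimates, and section \ref{disp} the dispersive estimates. Section \ref{phases} contains the facts about the phases, which are independent of the earlier sections, and the proof of Proposition \ref{sharp}.

\section{Function spaces and the main proposition}\label{spaces}

\subsection{Notation, unknowns, and norms}

Implicit constants may depend on $h,\beta,N$. Fix a smooth even $\varphi:\R\to[0,1]$, equal to $1$ on $[-5/4,5/4]$ and supported in $[-8/5,8/5]$, and use the same letter for the radial function on $\R^2$. For $K\in\{1,2,4,\dots\}$ let $P_1=\varphi(D)$ and $P_K=\varphi(D/K)-\varphi(2D/K)$ if $K\ge2$. A \emph{symbol of order $r$} satisfies $|\partial^\alpha a(\xi)|\lesssim_\alpha\langle\xi\rangle^r|\xi|^{-|\alpha|}$. We write $C^k$ for the norm of $W^{k,\infty}$.

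Let $\Ri=\nabla/|\nabla|$, $\Lambda_e=\sqrt{1-d\Delta}$, $\Lambda_b=\sqrt{1-\Delta}$, and
\begin{equation}\label{Udef}
\begin{split}
U_e&=\Ri\cdot u-i\Lambda_e^{-1}(\Ri\cdot E-d|\nabla|\rho),\\
U_b&=\Lambda_b^{-1}(\Ri^\perp\cdot u+|\nabla|b)-i\Ri^\perp\cdot E,\qquad U_0=\Lambda_b^{-1}Y.
\end{split}
\end{equation}
When $Y=0$ these are the unknowns of \cite{DIP}. Put $\PP=\{\pm e,\pm b\}$, $U_{-\sigma}=\overline{U_\sigma}$, $\Lambda_{-\sigma}=-\Lambda_\sigma$, and define the profiles and phases
\[
V_\sigma=e^{it\Lambda_\sigma}U_\sigma,\qquad \Phi_{\sigma\mu\nu}(\xi,\eta)=\Lambda_\sigma(\xi)-\Lambda_\mu(\xi-\eta)-\Lambda_\nu(\eta),\qquad\sigma,\mu,\nu\in\PP.
\]
Using the constraint we can invert \eqref{Udef}:
\begin{equation}\label{inv}
\begin{aligned}
\rho&=|\nabla|\Lambda_e^{-1}\Im U_e,& u&=-\Ri\,\Re U_e-\Ri^\perp\Lambda_b^{-1}(\Re U_b+|\nabla|U_0),\\
E&=\Ri\Lambda_e^{-1}\Im U_e+\Ri^\perp\Im U_b,\quad& b&=\Lambda_b^{-1}(|\nabla|\Re U_b-U_0).
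\end{aligned}
\end{equation}
Thus $W=W_0+\sum_{\mu\in\PP}W_\mu$, where $W_\mu=r_\mu(D)U_\mu$ and $r_\mu$ has order $0$. We call $W_0$ the \emph{vortical part}. It has no $\rho$ or $E$ component. The $\rho$ and $u$ components of $r_{\pm b}$ have order $-1$.

Since $u\cdot\nabla u=\nabla|u|^2/2+(\curl u)u^\perp$, we have $(\partial_t+i\Lambda_\sigma)U_\sigma=F_\sigma$, where
\begin{equation}\label{F}
\begin{split}
F_e&=|\nabla|\big(|u|^2/2+h(\rho)-d\rho\big)-i\Lambda_e\Ri\cdot(\rho u)-\Ri\cdot(Yu^\perp),\\
F_b&=-i\Ri^\perp\cdot(\rho u)-\Lambda_b^{-1}\Ri\cdot(Yu).
\end{split}
\end{equation}

For a function $g$ from an interval $I$ to a Hilbert space $\mathbb H$ let
\[
[g]_I^2=\sup_{t_0<\dots<t_k}\sum_i\|g(t_i)-g(t_{i-1})\|_{\mathbb H}^2,\qquad \|g\|_{V^2(I;\mathbb H)}=\sup_I\|g\|_{\mathbb H}+[g]_I.
\]
Unless indicated, $\mathbb H=L^2$. We set $\|g\|_{X^n(I)}^2=\sum_KK^{2n}\|P_Kg\|_{V^2(I)}^2$. With $s=(2\beta+1)/4\in(1/2,\beta)$ let
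\[
\|f\|_{H^s_\Omega}^2=\|f\|_{L^2}^2+\int_0^\pi\theta^{-1-2s}\|f^\theta-f\|_{L^2}^2\,d\theta.
\]
The Fourier transform commutes with rotations, so Sobolev embedding on circles gives
\begin{equation}\label{star}
\|f\|_*:=\Big\|\sup_{|\xi|=r}|\wh f(\xi)|\Big\|_{L^2(rdr)}\lesssim\|f\|_{H^s_\Omega}.
\end{equation}

\subsection{The main bootstrap proposition}

To treat the Sobolev and angular norms together, we compare $W$ with a second solution $\wt W$, in one of two cases:
\[
\text{(A)}\quad \wt W=0,\ n=N,\ \omega=1;\qquad\qquad\text{(B)}\quad\wt W=W^\theta,\ n=0,\ \omega=|\theta|^\beta.
\]
If $f$ is built from $W$, then $\wt f$ is the same quantity built from $\wt W$, and $\dot f:=f-\wt f$. A dot never denotes a time derivative. The usual product estimates give
\begin{equation}\label{Fbd}
\|\dot F_e\|_{H^{n-1}}+\|\dot F_b\|_{H^n}\lesssim\|W\|_{C^1}\|\dot W\|_{H^n}.
\end{equation}
Let $n_e=n-2$ and $n_b=n$. For a solution on $[0,T]$ let $I_m=[2^{m-1}-1,2^m-1]\cap[0,T]$, $m\ge1$, and
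\[
\mathfrak B(T)=\sup_{\text{(A),(B)}}\frac1\omega\Big(\sup_{t\le T}\|\dot W(t)\|_{H^n}+\sup_{m,\sigma}\|\dot V_\sigma\|_{X^{n_\sigma}(I_m)}\Big)+\sup_{m,\sigma}m^N[V_\sigma]_{I_m}.
\]
Here $\sigma\in\{e,b\}$, $0<|\theta|\le\pi$, and only nonempty $I_m$ are considered.

\begin{proposition}\label{boot}
Let $W\in C([0,T];H^N)$, $T\ge1$, solve \eqref{EM} with data as in Theorem \ref{main}. Assume that
\begin{equation}\label{hyp}
\mathfrak B(T)\le\eps_1,\qquad\eps_0\le\eps_1,\qquad\eps_2:=\eps_1+\delta T\ll1.
\end{equation}
Then, in both cases (A) and (B), for $t\le T$, $m\ge1$ and $\sigma\in\{e,b\}$,
\begin{align}
\|\dot W(t)\|_{H^n}&\lesssim(\eps_0+\eps_2^{1/2}\eps_1)\,\omega,\label{c1}\\
\|\dot V_\sigma\|_{X^{n_\sigma}(I_m)}&\lesssim(\eps_0+\eps_2^{1/2}\eps_1)\,\omega,\label{c2}\\
[V_\sigma]_{I_m}&\lesssim\eps_2\eps_1m^{-N}.\label{c3}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
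The system is symmetrizable hyperbolic. By the local theory \cite{Ka}, a solution which is small in $H^N$ at time $T$ extends uniquely to $[T,T+1]$, and $\|\dot W(t)\|_{H^n}\lesssim\|\dot W(T)\|_{H^n}$ there. With \eqref{Fbd} this gives $\mathfrak B(1)\lesssim\eps_0$, which settles the case $\delta\ge c$. It also gives $\mathfrak B(T')\le C_1\mathfrak B(T)$ for $0\le T'-T\le(2+\log T)^{-N}$, if $\mathfrak B(T)$ is small.

Take $\eps_1=C_2\eps_0$ with $C_2$ large, and then $\overline\eps$ and $c$ small. If $1\le T\le c/\delta$, Proposition \ref{boot} improves $\mathfrak B(T)\le\eps_1$ to $\mathfrak B(T)\le\eps_1/C_1$. Part (i) follows by induction. If $\delta=0$ then $\eps_2=\eps_1$, and summing \eqref{c3} over $m$ gives \eqref{scat}. The $L^2C^{30}$ bound is \eqref{D} below.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume $\alpha\le1$. Fix $\beta\in(1/2,\alpha)$ and take $N$ so large that $\alpha':=\alpha(N-2)/(N-1)>\beta$. Let $\|f\|_{H^{N-1}}+\|\langle x\rangle^\alpha f\|_{L^2}\le1$, and split $f$ smoothly into pieces $f_j$ supported where $\langle x\rangle\approx2^j$. Interpolation gives $\|f_j\|_{H^1}\lesssim2^{-\alpha'j}$. Hence $\|f^\theta-f\|_{L^2}\lesssim\sum_j\min(1,2^j|\theta|)2^{-\alpha'j}\lesssim|\theta|^\beta$. We apply this to $W_{in}$ and $Y_{in}$.
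\end{proof}

\section{Main lemmas}\label{lemmas}

\subsection{Quadratic variation and linear estimates}

We recall the dispersive estimate
\begin{equation}\label{KG}
\|e^{-it\Lambda_\sigma}\varphi(D/K)f\|_{L^\infty}\lesssim K^2\langle t\rangle^{-1}\|f\|_{L^1},\qquad K\ge1.
\end{equation}
The facts in the next lemma are standard.

\begin{lemma}\label{var}
Let $|I|\le2^m$, $m\ge1$, and let $w,G,H:I\to L^2$ be absolutely continuous.

(i) We have $[w]_I\lesssim\sup\big\{|\int_I\langle w',g\rangle dt|:\|g\|_{V^2(I)}\le1\big\}$.

(ii) If $w=G+H$, then $[w]_I\lesssim\|w'\|_{L^2_tL^2}+\|G\|_{L^2_tL^2}+\|H'\|_{L^1_tL^2}$.

(iii) Let $\|g\|_{V^2(I;\mathbb H)}\le1$ and extend $g$ by zero. For $0<L\le1$ put $g^{lo}=\varphi(D_t/L)g$ and $g^{hi}=g-g^{lo}$. Then
\[
\|g^{lo}\|_{L^\infty_t\mathbb H}\lesssim1,\qquad\|\mathcal F_tg^{lo}\|_{L^1\mathbb H}\lesssim m,\qquad\|g^{hi}\|_{L^2_t\mathbb H}\lesssim L^{-1/2}.
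\]

(iv) If moreover $\mathbb H=L^2$ and $g$ has frequencies $\lesssim K$, then $e^{-it\Lambda_\sigma}g$ and $e^{-it\Lambda_\sigma}g^{lo}$ have norms $\lesssim m^{3/2}K$ in $L^2(I;L^\infty)$.
\end{lemma}

\begin{proof}
For (i), given a partition with increments $\Delta_i$, let $g=\Delta_i/(\sum_j\|\Delta_j\|^2)^{1/2}$ on the $i$th interval.

For (ii), the increment of $w$ over an interval $J$ is at most $2\|w'\|_{L^2(J)}+2\|G\|_{L^2(J)}+\|H'\|_{L^1(J)}$. This is clear if $|J|\le2$. Otherwise we first move each endpoint inwards, by at most $1$, to a point where $\|G(t)\|\le\|G\|_{L^2(J)}$. Now square and sum.

For (iii), summing along arithmetic progressions gives $\int\|g(t+\tau)-g(t)\|^2dt\lesssim\tau$. By Plancherel and an average over $\tau\in[0,1/L']$, we get $\int_{|\lambda|\ge L'}\|\mathcal F_tg\|^2d\lambda\lesssim1/L'$ for all $L'>0$. This bounds $g^{hi}$, and shows that each dyadic shell contributes $O(1)$ to $\|\mathcal F_tg\|_{L^1}$. So does the set $|\lambda|\le2^{-m}$, since $\|\mathcal F_tg\|\le2^m$. The first bound is Young's inequality.

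For (iv), $TT^*$ and \eqref{KG} give the bound $m^{1/2}K$ for time independent $g$. The bound for $g^{lo}$ follows by superposition. For $g^{hi}$ we take $L=1$ and use Bernstein's inequality.
\end{proof}

\subsection{Trilinear estimates}

For $\sigma_1,\sigma_2,\sigma_3\in\PP$ let
\[
\T_I(g_1,g_2,g_3)=\int_I\int_{\R^2}\prod_{j=1}^3e^{-it\Lambda_{\sigma_j}}g_j(t)\,dxdt.
\]

\begin{lemma}\label{tri}
Let $|I|\le2^m$, $m\ge1$, $1\le K_1\le K$, and $\|a\|_{L^\infty}\le1$. If $g_1$ has frequencies $\lesssim K_1$ and $g_2,g_3$ have frequencies $\lesssim K$, then
\[
|\T_I(a(D)g_1,g_2,g_3)|\lesssim m^5K_1K\,\|g_1\|_{V^2(I;H^s_\Omega)}\|g_2\|_{V^2(I)}\|g_3\|_{V^2(I)}.
\]
\end{lemma}

\begin{proof}
Normalize the three norms to $1$. Split $g_j=g_j^{lo}+g_j^{hi}$ with $L=c_1/K_1$, where $c_1$ is small. In a term containing some $g_j^{hi}$, we place that factor in $L^2L^2$ and the others in $L^2L^\infty$ and $L^\infty L^2$. By Lemma \ref{var} this gives $O(m^{3/2}K_1^{1/2}K)$.

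In the remaining term we expand each $g_j^{lo}$ in its time Fourier transform, at the cost of a factor $m^3$. By \eqref{star}, it suffices to show for $|\lambda|\le6L$ and time independent $f_j$ that
\[
\int_{\xi_1+\xi_2+\xi_3=0}\min\big(2^m,|\Psi-\lambda|^{-1}\big)\prod_j|\wh{f_j}(\xi_j)|\lesssim m^2K_1K\|f_1\|_*\|f_2\|_{L^2}\|f_3\|_{L^2},
\]
where $\Psi=\sum_j\Lambda_{\sigma_j}(\xi_j)$. The region $|\Psi-\lambda|\ge L$ contributes $O(K_1^2)$, since $\|\wh{f_1}\|_{L^1}\lesssim K_1\|f_1\|_*$. On its complement $|\Psi|\le7L$. If the three speeds are equal, this set is empty by \eqref{equal}. Otherwise we cover it by the region $|\Psi-\lambda|\le2^{-m}$ and $O(m)$ dyadic shells. By Proposition \ref{conv} each contributes $O(mK_1K)$.
\end{proof}

For localized functions there is a gain, which comes from the following result.

\begin{lemma}[{Deng--Ionescu--Pausader \cite[Lemma 5.1]{DIP}}]\label{DIPlem}
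Let $\Phi=\Phi_{\sigma\mu\nu}$, let $k,l\ge0$ be integers, $2^l-1\le|t|\le2^{l+1}$, and $5l/6\le\lambda\le(1-10^{-4})l$. Assume that $a$ is supported in $\{|\xi|,|\eta|<2^k\}$ and $|\partial^\alpha a|\lesssim_\alpha2^{|\alpha|l/2}$. Then the operator with kernel $e^{it\Phi(\xi,\eta)}a(\xi,\eta)\varphi(2^\lambda\Phi(\xi,\eta))$ has norm $\lesssim2^{12k}2^{-1.004\lambda}$ on $L^2(\R^2)$.
\end{lemma}

\begin{lemma}\label{loc}
Let $R=2^{10^{-6}(m-1)}$. Assume that $f$ is independent of time and
\begin{equation}\label{locf}
\operatorname{supp}\wh f\subseteq\{R^{-1}\le|\xi|\le2R\},\qquad|\partial^\alpha\wh f\,|\lesssim_\alpha R^{1+|\alpha|}.
\end{equation}
Then $\|e^{-it\Lambda_\sigma}f\|_{L^\infty}\lesssim R^62^{-m}$ on $I_m$. If $g_2,g_3$ have frequencies $\lesssim K$, then
\[
|\T_{I_m}(f,g_2,g_3)|\lesssim R^{-40}K\|g_2\|_{V^2(I_m)}\|g_3\|_{V^2(I_m)}.
\]
\end{lemma}

\begin{proof}
We have $\|f\|_{L^1}\lesssim\|\wh f\|_{H^2}\lesssim R^4$, so the first claim follows from \eqref{KG}. Normalize $g_2$ and $g_3$. Then $|\T_{I_m}|\lesssim R^6$, and we may assume $K\le R^{50}$.

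Divide $I_m$ into $M=\lceil R^{100}\rceil$ equal intervals $J$, and freeze $g_2,g_3$ at a point of each. The total error is
\[
\lesssim R^6M^{-1}\sum_J([g_2]_J+[g_3]_J)\lesssim R^6M^{-1/2}\le R^{-44}.
\]
It remains to prove $|\T_J|\lesssim R^{-140}$ for time independent $g_2,g_3$.

Let $\ell=2^mR^{-150}$. Up to an error $O(R^{-144})$, we may replace $\mathbf 1_J$ by a function $\psi\in C_c^\infty(J)$ with $|\psi^{(j)}|\lesssim_j\ell^{-j}$. The resulting bilinear form has kernel $\int\psi(t)e^{it\Phi}dt\;\wh f(\xi-\eta)$ in Fourier space, where $\Phi=\Phi_{(-\sigma_3)\sigma_1\sigma_2}$. Let $l=m-1$ and $\lambda=0.999\,l$. On the support of $1-\varphi(2^\lambda\Phi)$ we have $\ell|\Phi|\ge R$, so repeated integration by parts in $t$ makes this part smaller than any power of $R^{-1}$. To the other part we apply Lemma \ref{DIPlem} for each $t$, with $a=R^{-1}\wh f(\xi-\eta)\varphi(\xi/CK)\varphi(\eta/CK)$. This gives the bound $2^mRK^{12}2^{-1.002\,l}\lesssim R^{601-2000}$.
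\end{proof}

\subsection{Low--high operators and normal forms}

Fix a large dyadic constant $C_0=C_0(d)$. A bilinear operator $Q$ has \emph{type $(r,j)$} if
\[
\wh{Q(w,z)}(\xi)=\sum_{K_1}\int q_{K_1}(\xi-\eta,\eta)\,\wh{P_{K_1}w}(\xi-\eta)\,\wh z(\eta)\,d\eta,
\]
where $q_{K_1}(\zeta,\eta)$ is supported in $\{|\zeta|\le4K_1,\ |\eta|\ge C_0K_1\}$ and
\[
|\partial_\zeta^\alpha\partial_\eta^{\alpha'}q_{K_1}|\lesssim K_1^j|\eta|^{r-|\alpha'|},\qquad|\alpha|,|\alpha'|\le3.
\]
We use the standard commutator bound
\begin{equation}\label{comm}
\|[p(D),v]z\|_{L^2}\lesssim\|v\|_{C^3}\|z\|_{H^{r-1}},\qquad r\in\{0,1\},
\end{equation}
valid if $|\partial^\alpha p|\lesssim\langle\eta\rangle^{r-|\alpha|}$ for $|\alpha|\le3$. (On $P_Kz$, use a kernel estimate for the frequencies of $v$ below $K/8$, and the decay of $\|P_{K'}v\|_{L^\infty}$ for the others.)

\begin{lemma}\label{NF}
(i) If $B$ has type $(r,14)$, then $\|B(w,z)\|_{H^{k-r}}\lesssim_k\|w\|_{C^{20}}\|z\|_{H^k}$ for all $k\in\R$. If $r=0$ and $\mathcal H=v\cdot\nabla+i\varkappa\Lambda_e$ with $v,\varkappa$ real, then
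\begin{equation}\label{symm}
|\langle B(w,\mathcal Hz),z\rangle+\langle B(w,z),\mathcal Hz\rangle|\lesssim\|w\|_{C^{20}}\|(v,\varkappa)\|_{C^3}\|z\|_{L^2}^2.
\end{equation}

(ii) Let $Q$ have type $(r,1)$, let $\sigma,\mu,\nu\in\PP$, and assume $(\sigma,\nu)\ne\pm(b,b)$. There is an operator $B$ of type $(r,14)$, and of type $(r-1,14)$ if $\sigma\neq\nu$, such that
\begin{equation}\label{NFid}
(\partial_t+i\Lambda_\sigma)B(w,z)=Q(w,z)+B((\partial_t+i\Lambda_\mu)w,z)+B(w,(\partial_t+i\Lambda_\nu)z).
\end{equation}
\end{lemma}

\begin{proof}
(i) By Fourier inversion in $\zeta$, the $K_1$ term of $B$ equals $\int w_y\,p_y(D)z\,dy$. Here $w_y=P_{K_1}w(\cdot-y)$, the symbol $p_y$ is supported in $|\eta|\ge C_0K_1$, and $|\partial^{\alpha'}p_y|\lesssim K_1^{16}\langle y\rangle^{-3}|\eta|^{r-|\alpha'|}$. The first bound follows by almost orthogonality. For the second, $\mathcal H+\mathcal H^*=-\dv v+i[\varkappa,\Lambda_e]$ is bounded by \eqref{comm}, and
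\[
[w_yp_y,\mathcal H]=w_y[p_y,v]\cdot\nabla+iw_y[p_y,\varkappa]\Lambda_e+\big(i\varkappa[w_y,\Lambda_e]-(v\cdot\nabla w_y)\big)p_y.
\]
We apply \eqref{comm} again and sum, using $K_1^{16}\|w_y\|_{C^3}\lesssim K_1^{-1}\|w\|_{C^{20}}$.

(ii) We divide the symbols by $i\Phi$, where $\Phi=\Lambda_\sigma(\eta+\zeta)-\Lambda_\nu(\eta)-\Lambda_\mu(\zeta)$. If $\sigma\ne\nu$ then $|\Phi|\approx|\eta|$ and $|\partial_\zeta^\alpha\partial_\eta^{\alpha'}\Phi|\lesssim|\eta|^{1-|\alpha'|}$ on the support. If $\sigma=\nu=\pm e$ then
\[
|\Phi|\ge\Lambda_e(\zeta)-\sqrt d\,|\zeta|\gtrsim K_1^{-1},\qquad|\partial_\zeta^\alpha\partial_\eta^{\alpha'}\Phi|\lesssim K_1|\eta|^{-|\alpha'|}.
\]
Thus $1/\Phi$, with up to six derivatives, costs at most $K_1^{13}$.
\end{proof}

\subsection{Decomposition of the profiles}

From here to the end of section \ref{disp} we assume \eqref{hyp}. Let
\[
\D(t)=\sum_{\mu\in\PP}\|W_\mu(t)\|_{C^{30}},\qquad\D_*(t)=\D(t)+\delta,\qquad\e=\eps_1\omega.
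\]
By Sobolev embedding $\D\lesssim\eps_1$. All bounds on $W$ below hold for $\wt W$ as well, by rotation invariance.

\begin{lemma}\label{split}
On $I_m$ we can write $V_\sigma=f_\sigma+g_\sigma$, where $\eps_1^{-1}f_\sigma$ is as in Lemma \ref{loc} and
\begin{equation}\label{gbd}
\|P_Kg_\sigma\|_{V^2(I_m)}\lesssim\eps_1\min(m^{1-N},K^{2-N}),\qquad\|P_Kg_\sigma\|_{V^2(I_m;H^s_\Omega)}\lesssim\eps_1m^{-12}K^{-10}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t_*=R^{1/4}-1\le\inf I_m$ and $r=R^{1/2}$. Write \eqref{Udef} as $U_\sigma=l_\sigma(D)W$, with $l_\sigma$ of order $0$, and define
\[
f_\sigma=e^{it_*\Lambda_\sigma}\varphi(D/R)(1-\varphi(RD))\,l_\sigma(D)\big[\varphi(x/r)W(t_*)\big].
\]
The function in brackets has $L^1$ norm $\lesssim r\eps_1$, and each $\xi$ derivative costs at most $R$. This proves \eqref{locf}. The construction commutes with rotations, so $\|f_\sigma\|_{H^N}+|f_\sigma|_\beta\lesssim\eps_1$.

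The physical energy density $\mathsf e=\int_0^\rho h+\frac12((1+\rho)|u|^2+|E|^2+b^2)\approx|W|^2$ satisfies
\[
\partial_t\mathsf e+\dv\big((1+\rho)(h(\rho)+|u|^2/2)u-bE^\perp\big)=0.
\]
Testing against $(1-\varphi(x/r))^2$ and using \eqref{data}, we get
\[
\|(1-\varphi(x/r))W(t_*)\|_{L^2}\lesssim\eps_0(\log(2+r))^{-N}+\eps_1(t_*/r)^{1/2}\lesssim\eps_1m^{-N}.
\]
The two frequency cutoffs remove $O(\eps_1R^{-N})$ and $O(\eps_1r/R)$ in $L^2$. Hence $\|V_\sigma(t_*)-f_\sigma\|_{L^2}\lesssim\eps_1m^{-N}$. Also $[t_*,\sup I_m]$ is covered by intervals $I_{m'}$ with $m\lesssim m'\le m$, so \eqref{hyp} gives $\|V_\sigma-V_\sigma(t_*)\|_{V^2(I_m)}\lesssim\eps_1m^{1-N}$. Together with case (A) of \eqref{hyp}, this proves the first bound in \eqref{gbd}.

Combining that bound with case (B) of \eqref{hyp},
\[
\|P_K(g_\sigma^\theta-g_\sigma)\|_{V^2(I_m)}\lesssim\eps_1\min\big((mK)^{-(N-2)/2},K^2\theta^\beta\big).
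\]
We square and integrate against $\theta^{-1-2s}d\theta$. It follows that $\|P_Kg_\sigma\|_{V^2(I_m;H^s_\Omega)}\lesssim\eps_1K^2(mK)^{-\vartheta(N-2)/2}$, where $\vartheta=1-s/\beta=(2\beta-1)/(4\beta)$. The assumption on $N$ gives $\vartheta(N-2)\ge24$.
\end{proof}

\begin{corollary}
We have
\begin{equation}\label{D}
\|\D\|_{L^2(I_m)}\lesssim\eps_1m^{-N/2}.
\end{equation}
If $a$ has order $0$ and $g_2,g_3$ have frequencies $\lesssim K$, then
\begin{equation}\label{key}
|\T_{I_m}(a(D)P_{K_1}V_\mu,g_2,g_3)|\lesssim\eps_1m^{-7}K_1^{-8}K\,\|g_2\|_{V^2(I_m)}\|g_3\|_{V^2(I_m)}.
\end{equation}
\end{corollary}

\begin{proof}
Symbols of order $0$ preserve \eqref{locf}. In \eqref{D}, the part $f_\mu$ contributes $O(\eps_1R^{36}2^{-m/2})$. By Lemma \ref{var} (iv), the part $g_\mu$ contributes $\lesssim\eps_1m^{3/2}\sum_KK^{31}\max(m,K)^{2-N}\lesssim\eps_1m^{35-N}$.

For \eqref{key}, apply Lemma \ref{loc} to $P_{K_1}f_\mu$, which vanishes unless $K_1\lesssim R$. Then apply Lemma \ref{tri} to $P_{K_1}g_\mu$, with $K$ replaced by $K_1K$.
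\end{proof}

\section{Energy estimates, I: the vorticity}\label{vort}

\begin{proposition}\label{vorprop}
For $t\le T$,
\begin{equation}\label{vor}
\|W_0(t)\|_{H^{26}}\lesssim\delta,\qquad\|\dot W_0(t)\|_{H^n}\lesssim\delta(1+t)^{1/2}\omega.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathbf D=\partial_t+u\cdot\nabla$ and $q=Y/(1+\rho)$. Then $\mathbf Dq=0$ by \eqref{Yeq}. For any $f$,
\begin{equation}\label{transport}
\frac d{dt}\|(1+\rho)^{1/2}f\|_{L^2}\lesssim\|\mathbf Df\|_{L^2}.
\end{equation}
We introduce the displacement $\Xi=(1-\Delta)^{-1}(E+\nabla\rho)$, which satisfies $\|\Xi\|_{C^{27}}\lesssim\D$ and $\|\dot\Xi\|_{H^{n+1}}\lesssim\e$. From \eqref{EM} and $\Delta=\nabla\dv+\nabla^\perp\curl$,
\begin{equation}\label{Xi}
\partial_t\Xi=u+S,\qquad S=(1-\Delta)^{-1}\big(\nabla^\perp Y+\rho u-\nabla\dv(\rho u)\big).
\end{equation}
Define
\[
q_\alpha=\partial^\alpha q+[\partial^\alpha,\Xi\cdot\nabla]q,\qquad M_k=\sum_{|\alpha|\le k}\|(1+\rho)^{1/2}q_\alpha\|_{L^2}.
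\]
For $25\le k\le N-1$ we have $M_k\approx\|q\|_{H^k}\approx\|Y\|_{H^k}$. Since $\mathbf D\partial^\alpha q=-[\partial^\alpha,u\cdot\nabla]q$, the terms linear in $u$ cancel:
\[
\mathbf Dq_\alpha=[\partial^\alpha,S\cdot\nabla]q+\mathcal C_\alpha.
\]
Here $\mathcal C_\alpha$ is a sum of products obtained by distributing $|\alpha|-1$ derivatives over the factors $(\nabla^2\Xi,u,\nabla q)$ or $(\nabla\Xi,\nabla u,\nabla q)$.

{\bf Step 1: $k=25$.} The velocity is the sum of a term $O(\D)$ in $C^{30}$ and a term $O(M_{25})$ in $H^{26}$. So $S$ is the sum of a term $O(\D^2)$ in $C^{25}$ and a term $O(M_{25})$ in $H^{25}$. By \eqref{transport}, $M_{25}'\lesssim(\D^2+M_{25})M_{25}$. Since $M_{25}(0)\lesssim\delta$, $\|\D\|_{L^2}\lesssim\eps_1$ and $\delta T\ll1$, a continuity argument gives $M_{25}\lesssim\delta$. This is the first bound in \eqref{vor}. In particular $\|W\|_{C^{24}}\lesssim\D_*$.

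{\bf Step 2: $k=N-1$.} Now $\|S\|_{C^1}\lesssim\D^2+\delta$, $\|S\|_{H^{N-1}}\lesssim M_{N-1}+\eps_1\D_*$, and $\|q\|_{C^2}\lesssim\delta$. The Gagliardo--Nirenberg inequalities give
\[
M_{N-1}'\lesssim(\D^2+\delta)M_{N-1}+\delta\D_*.
\]
Since $\int_0^t\D_*\lesssim(1+t)^{1/2}$, Gronwall's inequality proves \eqref{vor} in case (A).

{\bf Step 3: case (B).} We have $\mathbf D\dot q=-\dot u\cdot\nabla\wt q$. Let $q^\flat=\dot q+\dot\Xi\cdot\nabla\wt q$. By \eqref{Xi},
\[
\mathbf Dq^\flat=(\dot S+u\cdot\nabla\dot\Xi)\cdot\nabla\wt q+\dot\Xi\cdot\mathbf D\nabla\wt q.
\]
The transport equation for $\wt q$ gives $\|\mathbf D\nabla\wt q\|_{L^\infty}\lesssim\delta\D_*$. Moreover $\dot Y=(1+\rho)\dot q+\dot\rho\,\wt q$, so
\[
\|\dot Y\|_{L^2}\lesssim\|q^\flat\|_{L^2}+\delta\omega,\qquad\|\dot S\|_{L^2}\lesssim\|q^\flat\|_{L^2}+\D_*\omega,\qquad\|q^\flat(0)\|_{L^2}\lesssim\delta\omega.
\]
Thus $\|\mathbf Dq^\flat\|_{L^2}\lesssim\delta\|q^\flat\|_{L^2}+\delta\D_*\omega$, and we conclude as in Step 2.
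\end{proof}

Our error terms will be bounded by
\[
\Gamma(t)=\delta+\log(2+t)\D_*^2+\eps_1^{-1}\delta(1+t)^{1/2}\D+\eps_1^2(1+t)^{-2}.
\]
By \eqref{D} and \eqref{vor},
\begin{equation}\label{Gamma}
\int_0^T\Gamma\,dt\lesssim\eps_2,\qquad\|W_0\|_{C^1}\|\dot W\|_{H^n}+\D\|\dot W_0\|_{H^n}\lesssim\Gamma\e.
\end{equation}
If $a$ has order $1$ then $\|a(D)G\|_{C^{20}}\lesssim\log(2+t)\|G\|_{C^{22}}+(1+t)^{-2}\|G\|_{L^2}$. To see this, use Bernstein's inequality for frequencies below $(1+t)^{-2}$ and a dyadic decomposition above. Applying it to \eqref{F} gives
\begin{equation}\label{Flow}
\|(\partial_t+i\Lambda_\mu)W_\mu\|_{C^{20}}\lesssim\Gamma,\qquad\mu\in\PP.
\end{equation}

\section{Energy estimates, II: the full system}\label{energy}

In this section we prove \eqref{c1}. Identities at top order are justified by mollification, as usual.

\subsection{The energy increment}

The difference $\dot W$ solves
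\begin{equation}\label{diff}
\begin{split}
&\mathbf D\dot\rho+(1+\rho)\dv\dot u=-\dot u\cdot\nabla\wt\rho-\dot\rho\dv\wt u,\\
&\mathbf D\dot u+h'(\rho)\nabla\dot\rho+\dot E=-\dot u\cdot\nabla\wt u-(h'(\rho)-h'(\wt\rho))\nabla\wt\rho+b\dot u^\perp+\dot b\,\wt u^\perp,\\
&\partial_t\dot E+\nabla^\perp\dot b-\dot u=\rho\dot u+\dot\rho\,\wt u,\qquad\partial_t\dot b+\curl\dot E=0.
\end{split}
\end{equation}
Let
\[
\mathcal E=\sum_{|\alpha|\le n}\int h'(\rho)|\partial^\alpha\dot\rho|^2+(1+\rho)|\partial^\alpha\dot u|^2+|\partial^\alpha\dot E|^2+|\partial^\alpha\dot b|^2\,dx\approx\|\dot W\|_{H^n}^2.
\]
It suffices to show $|\mathcal E(t)-\mathcal E(0)|\lesssim\eps_2\e^2$.

We differentiate $\mathcal E$, integrate the top order terms by parts, and expand the coefficients at $\rho=0$. The quadratic terms cancel. Terms of degree at least four are $O(\|W\|_{C^1}^2\e^2)=O(\Gamma\e^2)$ by Moser's estimates. What remains is a finite linear combination of integrals
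\begin{equation}\label{cubic}
\int\partial^{\alpha_1}w\,\partial^{\alpha_2}z\,\partial^{\alpha_3}z'\,dx,\qquad|\alpha_1|\le\max(n,1),\quad|\alpha_2|,|\alpha_3|\le n,\quad|\alpha_1|+|\alpha_2|\le n+1.
\end{equation}
Here $w$ is a component of $W$ or $\wt W$, and $z,z'$ are components of $\dot W$. By inspection of \eqref{diff}, \emph{at most one of the three factors is an $E$ or $b$ component}.

We expand the factors using \eqref{inv}. By the Gagliardo--Nirenberg inequalities and \eqref{Gamma}, a term with a vortical factor is $O(\Gamma\e^2)$. We may thus assume that $w,z,z'$ come from the modes $\mu,\nu,-\sigma\in\PP$, and we localize them at frequencies $K_1,K_2,K_3$.

We call a term \emph{low--high} if $K_2>C_0K_1$. In case (A) the first two factors play the same role, so the terms with $K_1>C_0K_2$ are low--high after relabeling. The other terms are called \emph{balanced}. They satisfy
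\begin{equation}\label{bal}
K_2,K_3\lesssim K_1,\qquad\text{and }K_1\approx K_2\text{ in case (A)}.
\end{equation}
For both kinds of terms, $K_1^{|\alpha_1|}K_2^{|\alpha_2|}K_3^{|\alpha_3|}\lesssim K_1K_2^nK_3^n$.

\subsection{The resonant terms}

We use \eqref{key}, multiplying one factor by $\mathbf 1_{[0,t]}$. By \eqref{hyp}, $\|P_K\dot V_\nu\|_{V^2(I_m)}\lesssim\e K^{2-n}$. So the integral of a balanced term over $I_m\cap[0,t]$ is
\[
\lesssim\eps_1m^{-7}K_1^{-6}K_2^2K_3^2\,\e^2.
\]
The sum over $m$ and over \eqref{bal} is $O(\eps_1\e^2)$.

Next consider the low--high terms with $\sigma=\nu=\pm b$. Here $K_2\approx K_3$. One of $z,z'$ is a $\rho$ or $u$ component, so it carries a symbol of order $-1$, which cancels the factor $K$ in \eqref{key}. These terms contribute
\[
\lesssim\eps_1\sum_{m,K_1}m^{-7}K_1^{-7}\sum_{K_2\approx K_3}K_2^{2n}\|P_{K_2}\dot V_b\|_{V^2(I_m)}\|P_{K_3}\dot V_b\|_{V^2(I_m)}\lesssim\eps_1\e^2,
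\]
since \eqref{hyp} controls $\dot V_b$ in $X^n$.

\subsection{The nonresonant terms}

The other low--high terms add up to expressions $\langle Q(w,z_\nu),z_\sigma\rangle$, where $z_\nu=\langle\nabla\rangle^n\dot U_\nu$, the operator $Q$ has type $(0,1)$, and $(\sigma,\nu)\ne\pm(b,b)$. Let $B$ be given by Lemma \ref{NF}, and write $L_\sigma=\partial_t+i\Lambda_\sigma$. By \eqref{NFid}, for any $z,z'$,
\begin{equation}\label{ibp}
\langle Q(w,z),z'\rangle=\frac d{dt}\langle B(w,z),z'\rangle-\langle B(L_\mu w,z),z'\rangle-\langle B(w,L_\nu z),z'\rangle-\langle B(w,z),L_\sigma z'\rangle.
\end{equation}
If $z,z'$ are $O(\e)$ in $L^2$, the boundary terms are $O(\eps_1\e^2)$ and the second term on the right is $O(\Gamma\e^2)$ by \eqref{Flow}. It remains to bound the last two terms by $\Gamma\e^2$.

{\bf Case 1: $\sigma\ne\nu$.} Then $B(w,\cdot)$ gains a derivative, and $\|L_\nu z_\nu\|_{H^{-1}}+\|L_\sigma z_\sigma\|_{H^{-1}}\lesssim\D_*\e$ by \eqref{Fbd}. Both terms are $O(\D\D_*\e^2)$.

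{\bf Case 2: $\sigma=\nu=\pm e$.} By conjugation we may take $\sigma=e$. Since $Q$ only sees high frequencies, we may replace $z_e$ by $\chi(D)z_e=z_1+iz_2$, where $\chi=1-\varphi$ and
\[
z_1=\chi(D)\langle\nabla\rangle^n\Ri\cdot\dot u,\qquad z_2=\chi(D)\langle\nabla\rangle^n\Lambda_e|\nabla|^{-1}\dot\rho.
\]
We apply these two smooth multipliers of order $n$ to \eqref{diff}. The right-hand sides and the commutators with the coefficients are $O(\D_*\e)$ in $L^2$. For the commutators this follows from \eqref{comm} in case (B), and from the Kato--Ponce estimate \cite[\S3.6]{Ta} in case (A). Write $\equiv$ for equality up to such errors. Using the constraint and $d|\nabla|^2\Lambda_e^{-1}=\Lambda_e-\Lambda_e^{-1}$, we obtain
\[
\mathbf Dz_1\equiv a_1\Lambda_ez_2,\qquad\mathbf Dz_2\equiv-a_2\Lambda_ez_1,\qquad a_1=h'(\rho)/d,\quad a_2=1+\rho.
\]
Therefore $z^\sharp=\sqrt{a_2}\,z_1+i\sqrt{a_1}\,z_2$ satisfies
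\[
L_ez^\sharp\equiv-\mathcal Hz^\sharp,\qquad\mathcal H=u\cdot\nabla+i(\sqrt{a_1a_2}-1)\Lambda_e,\qquad\|z^\sharp-\chi(D)z_e\|_{L^2}\lesssim\D\e.
\]
Replacing $z_e$ by $z^\sharp$ in $\langle Q(w,z_e),z_e\rangle$ costs $O(\D^2\e^2)$. We then use \eqref{ibp} with $z=z'=z^\sharp$. By \eqref{symm} the sum of the last two terms is $O(\D\D_*\e^2)$.

In view of \eqref{Gamma}, this completes the proof of \eqref{c1}.

\section{Dispersive control}\label{disp}

We now estimate the profiles, using $\partial_tV_\sigma=e^{it\Lambda_\sigma}F_\sigma$.

\subsection{Proof of \eqref{c2}}

By \eqref{c1} at the left endpoint of $I_m$, it suffices to show that
\begin{equation}\label{c2'}
\Big(\sum_KK^{2n_\sigma}[P_K\dot V_\sigma]_{I_m}^2\Big)^{1/2}\lesssim\eps_2\e.
\end{equation}
By Minkowski's inequality, any part of $\dot F_\sigma$ contributes at most a constant times its $L^1_tH^{n_\sigma}$ norm. The terms of degree at least three, which come from $h$, are $O(\D^2\e)$ in $H^{n_\sigma}$. The quadratic terms with a vortical factor include all those containing $Y$, and are $O(\Gamma\e)$ by \eqref{Gamma}. Both are acceptable.

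The other terms have the form $a(D)(wz)$. Here $w$ is a component of $W_\mu$ or $\wt W_\mu$, $z$ is a component of $\dot W_\nu$, and $\mu,\nu\in\PP$. The symbol $a$ has order $1$ if $\sigma=e$ and order $0$ if $\sigma=b$. We split them as in section \ref{energy}, with $K_3$ the output frequency.

{\bf Balanced terms.} By Lemma \ref{var} (i), \eqref{key} and \eqref{bal}, each contributes
\[
\lesssim K_3^n\cdot\eps_1K_1^{-7}\cdot\e K_2^{2-n}\lesssim\eps_1\e K_1^{-5}
\]
to \eqref{c2'}. This is summable over \eqref{bal}.

{\bf Low--high terms with $\sigma=\nu=b$.} By \eqref{F}, $z$ is a $\rho$ or $u$ component, so it carries a symbol of order $-1$. Thus \eqref{key} bounds the contribution to $[P_{K_3}\dot V_b]_{I_m}$ by $C\eps_1\sum_{K_2\approx K_3}\|P_{K_2}\dot V_b\|_{V^2(I_m)}$. The weighted square sum is $O(\eps_1\e)$.

{\bf Other low--high terms.} These add up to expressions $Q(w,\dot U_\nu)$, with $Q$ of type $(1,1)$ if $\sigma=e$, and of type $(0,1)$ if $\sigma=b\neq\nu$. Let $B$ be given by Lemma \ref{NF}. In both cases
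\[
Q(w,\cdot):H^n\to H^{n_\sigma},\qquad B(w,\cdot):H^{n-1}\to H^{n_\sigma},
\]
with norms $\lesssim\|w\|_{C^{20}}$. By \eqref{NFid}, a primitive of $e^{it\Lambda_\sigma}Q(w,\dot U_\nu)$ is $G+H$, where
\[
G=e^{it\Lambda_\sigma}B(w,\dot U_\nu),\qquad H'=-e^{it\Lambda_\sigma}\big(B(L_\mu w,\dot U_\nu)+B(w,\dot F_\nu)\big).
\]
We apply Lemma \ref{var} (ii) to each $P_K(G+H)$, and use \eqref{Fbd} and \eqref{Flow}. The contribution to \eqref{c2'} is $\lesssim(\|\D\|_{L^2}+\|\Gamma\|_{L^1})\e\lesssim\eps_2\e$. This proves \eqref{c2}.

\subsection{Proof of \eqref{c3}}

Since $I_m$ is nonempty, $2^m\lesssim T$, and so $\delta2^{m/2}\lesssim\eps_22^{-m/2}\lesssim\eps_2m^{-N}$. We divide $F_\sigma$ into four parts.

{\bf Terms of degree at least three.} These are $O(\eps_1\D^2)$ in $L^2$. By \eqref{D} they contribute $O(\eps_1^3m^{-N})$.

{\bf One vortical factor.} These terms are $O(\delta\D)$ in $L^2$, and contribute $O(\eps_1\delta2^{m/2})$.

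{\bf Two vortical factors.} Call their sum $F$. By \eqref{Yeq} and \eqref{vor}, $\|\partial_tW_0\|_{H^3}\lesssim\delta\D_*$. Hence $\|F\|_{L^2}\lesssim\eps_1\delta$ and $\|\partial_tF\|_{L^2}\lesssim\eps_1\delta\D_*$. Lemma \ref{var} (ii), with $G=e^{it\Lambda_\sigma}(i\Lambda_\sigma)^{-1}F$, again gives $O(\eps_1\delta2^{m/2})$.

{\bf No vortical factor.} By Lemma \ref{var} (i) and symmetry, we have to bound sums
\[
\sum_{K_2\le K_1}K_1\sup_g\big|\T_{I_m}\big(a_1(D)P_{K_1}V_\mu,a_2(D)P_{K_2}V_\nu,g\big)\big|,
\]
where $a_1,a_2$ have order $0$, $g$ has frequencies $\lesssim K_1$, and $\|g\|_{V^2(I_m)}\le1$. We use Lemma \ref{split} to replace $(V_\mu,V_\nu)$ by the three pairs $(f_\mu,V_\nu)$, $(g_\mu,f_\nu)$ and $(g_\mu,g_\nu)$.

For the first pair $K_1\lesssim R$, and Lemma \ref{loc} bounds the summand by $C\eps_1^2R^{-40}K_1^2$. For the second, Lemma \ref{loc} and \eqref{gbd} give $C\eps_1^2R^{-40}K_1^{4-N}$. Both sums are $O(\eps_1^2R^{-1})=O(\eps_1^2m^{-N})$. For the third, Lemma \ref{tri} and \eqref{gbd} bound the summand by
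\[
Cm^5K_1^3\cdot\eps_1m^{-12}K_1^{-10}\cdot\eps_1m^{1-N}=C\eps_1^2m^{-N-6}K_1^{-7}.
\]
This proves \eqref{c3}, and completes the proof of Proposition \ref{boot}.

\section{Estimates on phase functions}\label{phases}

\subsection{The resonant set}

Fix $\sigma_1,\sigma_2,\sigma_3\in\PP$, and let $d_j=d$ if $\sigma_j=\pm e$ and $d_j=1$ otherwise. For $\xi_1+\xi_2+\xi_3=0$ we set
\[
\tau_j=\Lambda_{\sigma_j}(\xi_j),\qquad\Psi=\tau_1+\tau_2+\tau_3,\qquad y_j=|\xi_j|^2=\frac{\tau_j^2-1}{d_j},\qquad w_j=\frac{\tau_j}{d_j}.
\]
There are no resonances when the speeds are equal:
\begin{equation}\label{equal}
|\Psi|\gtrsim\langle\xi_1\rangle^{-1}\qquad\text{if }d_1=d_2=d_3.
\end{equation}
Indeed $|\tau_2+\tau_3|\le\sqrt{d_1y_1}$ if $\tau_2\tau_3<0$, while $|\tau_2+\tau_3|\ge\sqrt{4+d_1y_1}$ by convexity if $\tau_2\tau_3>0$.

In general, Heron's formula gives
\[
\A:=(\xi_1^\perp\cdot\xi_2)^2=\tfrac14\big(2y_1y_2+2y_2y_3+2y_3y_1-y_1^2-y_2^2-y_3^2\big).
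\]
We regard $\A$ as a polynomial of degree four in $(\tau_1,\tau_2,\tau_3)$, and put $p_j=\partial\A/\partial\tau_j$. The differences $p_i-p_j$ are its derivatives along the planes on which $\Psi$ is constant.

\begin{lemma}\label{trans}
Assume that the $d_j$ are not all equal. There is $c_0=c_0(d)>0$ such that, if $|\Psi|\le c_0$, then
\[
\max_j|\xi_j|\ge1/2\qquad\text{and}\qquad\A+\max_{i,j}|p_i-p_j|\ge2c_0.
\]
\end{lemma}

\begin{proof}
Let $M=\max_j|\xi_j|$. If $M<1/2$ then $1\le|\tau_j|\le9/8$ for all $j$, so $|\Psi|\ge7/8$. Hence $M\ge1/2$, and $1\le|w_j|\lesssim M$.

For $\{j,k,l\}=\{1,2,3\}$ let $\gamma_j=-\xi_k\cdot\xi_l=(y_k+y_l-y_j)/2$. Then
\[
y_j=\gamma_k+\gamma_l,\qquad\A=\gamma_1\gamma_2+\gamma_2\gamma_3+\gamma_3\gamma_1,\qquad p_j=2w_j\gamma_j.
\]
Therefore $p:=\max_j|p_j|\ge M^2$, and we have the identity
\begin{equation}\label{ident}
4w_1w_2w_3\,\A=w_1p_2p_3+w_2p_3p_1+w_3p_1p_2.
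\end{equation}
Exactly two of the $d_j$ coincide, say $d_1=d_2$. If $c_0$ is small, then
\[
|w_1+w_2+w_3|=\big|\Psi/d_1+\tau_3(1/d_3-1/d_1)\big|\gtrsim1.
\]
Let $p'=\max|p_i-p_j|$. The right-hand side of \eqref{ident} equals $p^2(w_1+w_2+w_3)+O(Mpp')$. Thus $p^2\lesssim M^3\A+Mpp'$. Since $p\ge M^2$, this gives $M\lesssim\A+p'$, and the lemma follows after decreasing $c_0$.
\end{proof}

\subsection{Bounds on sublevel sets}

The triple $(\xi_1,\xi_2,\xi_3)$ is determined by the $\tau_j$, the argument $\phi$ of $\xi_1$, and an orientation. If $\psi$ is the angle from $\xi_1$ to $\xi_2$, then $d\xi_1d\xi_2=\frac14dy_1dy_2\,d\psi\,d\phi$ and $|\partial y_3/\partial\psi|=2\sqrt\A$. So, for each orientation,
\begin{equation}\label{jac}
d\xi_1d\xi_2=|w_1w_2w_3|\,\A^{-1/2}\,d\tau_1d\tau_2d\tau_3\,d\phi.
\end{equation}

\begin{proposition}\label{conv}
Assume that the $d_j$ are not all equal, and let $J\subseteq[-c_0,c_0]$ be an interval with $|J|\le L\le1/2$. Let $1\le K_1\le K$. If $f_1$ has frequencies $\lesssim K_1$ and $f_2,f_3$ have frequencies $\lesssim K$, then
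\[
\int_{\Psi\in J}\prod_{j=1}^3|\wh{f_j}(\xi_j)|\,d\xi_1d\xi_2\lesssim K_1K\,L\log(1/L)\,\|f_1\|_*\|f_2\|_{L^2}\|f_3\|_{L^2}.
\]
\end{proposition}

\begin{proof}
Normalize the three norms to $1$. Consider first the region $\A\le L^4$. By Lemma \ref{trans} we may restrict to $|\xi_j|\ge1/2$ for some $j$. For fixed $\xi_j$, each of the other two frequencies then lies in a rectangle of area $\lesssim KL^2$. The Cauchy--Schwarz inequality, applied to $\wh{f_j}$ and the product of the other two factors, gives the bound $K^{1/2}L$.

On the rest we use \eqref{jac}. Let $G_1(\tau_1)$ be $|w_1|^{1/2}$ times the supremum of $|\wh{f_1}|$ on the circle determined by $\tau_1$. Define $G_2,G_3$ in the same way with the $L^2(d\phi)$ norm on the circle. Since $r\,dr=|w_j|\,|d\tau_j|$, we have $\|G_j\|_{L^2(\R)}\lesssim1$. After Cauchy--Schwarz in $\phi$, the integral is bounded by
\[
CK_1^{1/2}K\int_J\Big(\int_{\Psi=\lambda,\ \A\ge L^4}G_1(\tau_1)G_2(\tau_2)G_3(\tau_3)\,\A^{-1/2}\,d\tau_1d\tau_2\Big)d\lambda.
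\]
We show that the inner integral is $O(K_1^{1/2}\log(1/L))$. The part where $\A\ge c_0$ is $O(\|G_1\|_{L^1})=O(K_1^{1/2})$.

There remain $O(\log(1/L))$ dyadic regions $\varrho/2\le\A\le\varrho\le c_0$. By Lemma \ref{trans} each is covered by three sets on which some $|p_i-p_j|\ge c_0$. The argument is symmetric in the indices, so let $\Sigma$ be the set where $|p_1-p_2|\ge c_0$. On a line in the plane with $\tau_3$ fixed, $\A$ is a polynomial in $\tau_1$ of degree at most four, with derivative $p_1-p_2$. Hence the line meets $\Sigma$ in a set of length $\lesssim\varrho$, and
\[
\int_\Sigma G_1G_2G_3\,\A^{-1/2}\lesssim\varrho^{-1/2}\|G_1\otimes G_2\|_{L^2(\R^2)}\|G_3\mathbf 1_\Sigma\|_{L^2(\R^2)}\lesssim1.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}

Take $(\sigma_1,\sigma_2,\sigma_3)=(e,b,-b)$. For $0<v<\sqrt d$ choose $\xi_1,\xi_2$ with $\nabla\Lambda_e(\xi_1)=\nabla\Lambda_b(\xi_2)=(v,0)$. Then $\Psi\to1$ as $v\to0$ and $\Psi\to-\infty$ as $v\to\sqrt d$. So $\Psi=0$ for some $v$; this is one of the space-time resonances found in \cite{DIP}. Call the corresponding point $\tau^*$. There $\xi_j=w_j(v,0)$ for $j=1,2$, so $\A=0$ and $p_1=p_2$. By Lemma \ref{trans}, $p_3\ne p_1$. Thus on the plane $\Psi=0$,
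\begin{equation}\label{taylor}
\A=c_*x+O(|\tau-\tau^*|^2),\qquad x=\pm(\tau_3-\tau_3^*),\quad c_*>0.
\end{equation}

Suppose that the constant $C$ exists. Let $U_e=e^{-it\Lambda_e}f_1$ and $U_b=e^{-it\Lambda_b}f_2$, with $\wh{f_1},\wh{f_2}$ smooth, radial, and supported in a fixed annulus. Letting $\eps\to0$ at fixed $t$, and then translating in time, we get
\[
\Big\|\int_{-t}^te^{it'\Lambda_b}\,\Ri^\perp\cdot(\rho u)\,dt'\Big\|_{L^2}\lesssim\|f_1\|_{L^2}^2+\|f_2\|_{L^2}^2,
\]
uniformly in $t$, where $\rho,u$ are given by \eqref{inv} with $U_0=0$. Averaging over constant phases of $f_1$ and $f_2$ isolates the interaction of $U_e$ with $U_b$. Its symbol is a nonzero multiple of
\[
\frac{|\xi_1|}{\Lambda_e(\xi_1)\Lambda_b(\xi_2)}\,\frac{\xi_2\cdot\xi_3}{|\xi_2||\xi_3|},
\]
which does not vanish at $\tau^*$. We pair with a radial function, use \eqref{jac}, and let $t\to\infty$ in the Ces\`aro sense. By homogeneity,
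\[
\int_{\Psi=0}G_1G_2G_3\,\A^{-1/2}\,d\tau_1d\tau_2\lesssim\prod_j\|G_j\|_{L^2}
\]
for all smooth $G_j\ge0$ supported near $\tau_j^*$ such that $\A>0$ on the support of the integrand.

For small $\varrho$ take $G_j=\varrho^{-1/2}\varphi((\tau_j-\tau_j^*)/\varrho)$, $j=1,2$. Let $G_3$ be $x^{-1/2}$, cut off smoothly to $C'\varrho^2\le x\le\varrho/2$ with $C'$ large. By \eqref{taylor}, $\A\approx x$ on the support. The left-hand side is then $\gtrsim\log(1/\varrho)$, while the right-hand side is $\lesssim(\log(1/\varrho))^{1/2}$. This is a contradiction as $\varrho\to0$.\qed

\begin{thebibliography}{99}
\bibitem{BHT} I. Bejenaru, S. Herr, D. Tataru, \emph{A convolution estimate for two-dimensional hypersurfaces}, Rev. Mat. Iberoam. 26 (2010).
\bibitem{CH} T. Candy, S. Herr, \emph{Transference of bilinear restriction estimates to quadratic variation norms and the Dirac--Klein--Gordon system}, Anal. PDE 11 (2018).
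\bibitem{DIP} Y. Deng, A. D. Ionescu, B. Pausader, \emph{The Euler--Maxwell system for electrons: global solutions in 2D}, Arch. Ration. Mech. Anal. 225 (2017). Statements are numbered as in arXiv:1605.05340.
\bibitem{GM} P. Germain, N. Masmoudi, \emph{Global existence for the Euler--Maxwell system}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).
\bibitem{Guo} Y. Guo, \emph{Smooth irrotational flows in the large to the Euler--Poisson system in $\R^{3+1}$}, Comm. Math. Phys. 195 (1998).
\bibitem{GIP} Y. Guo, A. D. Ionescu, B. Pausader, \emph{Global solutions of the Euler--Maxwell two-fluid system in 3D}, Ann. of Math. 183 (2016).
\bibitem{GN} Z. Guo, K. Nakanishi, \emph{Small energy scattering for the Zakharov system with radial symmetry}, Int. Math. Res. Not. (2014).
\bibitem{HHK} M. Hadac, S. Herr, H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
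\bibitem{HY} F. Hou, H. Yin, \emph{Long time solutions of quasilinear Klein--Gordon equations with small weakly decaying initial data}, arXiv:2302.10384.
\bibitem{HY2} F. Hou, H. Yin, \emph{Long time existence of smooth solutions to 2D compressible Euler equations of Chaplygin gases with non-zero vorticity}, arXiv:2102.12038.
\bibitem{HITW} J. Hunter, M. Ifrim, D. Tataru, T. K. Wong, \emph{Long time solutions for a Burgers--Hilbert equation via a modified energy method}, Proc. Amer. Math. Soc. 143 (2015).
\bibitem{IL} A. D. Ionescu, V. Lie, \emph{Long term regularity of the one-fluid Euler--Maxwell system in 3D with vorticity}, Adv. Math. 325 (2018).
\bibitem{IP1} A. D. Ionescu, B. Pausader, \emph{The Euler--Poisson system in 2D: global stability of the constant equilibrium solution}, Int. Math. Res. Not. (2013).
\bibitem{IP2} A. D. Ionescu, B. Pausader, \emph{Global solutions of quasilinear systems of Klein--Gordon equations in 3D}, J. Eur. Math. Soc. 16 (2014).
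\bibitem{Ka} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Ration. Mech. Anal. 58 (1975).
\bibitem{LW} D. Li, Y. Wu, \emph{The Cauchy problem for the two dimensional Euler--Poisson system}, J. Eur. Math. Soc. 16 (2014).
\bibitem{Sch} T. Schottdorf, \emph{Global existence without decay for quadratic Klein--Gordon equations}, arXiv:1209.1518.
\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. 38 (1985).
\bibitem{Sun} C. Sun, \emph{Large time existence of Euler--Korteweg equations and two-fluid Euler--Maxwell equations with vorticity}, arXiv:2008.08354.
\bibitem{Ta} M. Taylor, \emph{Pseudodifferential operators and nonlinear PDE}, Birkh\"auser, 1991.
\bibitem{Zheng} F. Zheng, \emph{Long-term regularity of the periodic Euler--Poisson system for electrons in 2D}, arXiv:1802.04369.
\bibitem{Zhu} X. Zhu, \emph{Global solutions of multispeed semilinear Klein--Gordon systems in space dimension two}, arXiv:2312.09596.
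\end{thebibliography}

\end{document}
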